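\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Li}{Li}

\begin{document}
\title{Asymptotically optimal spherical and binary codes\\ beyond the Plotkin range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M(n,s)$ be the maximum number of unit vectors in $\R^n$ with pairwise inner products at most $s$. We prove that $M(n,s)=(1+o(1))n^2s$ whenever $sn^{2/3}\to\infty$ and $sn^{1/2}\to0$. Thus the linear programming bound is asymptotically exact in this whole range, with no arithmetic condition on $n$ or $s$. Neither exponent can be improved. Apart from a logarithmic factor at the lower end of the range, the bound is also attained by binary codes of length at most $n$. For binary codes of prescribed length, we prove that $A(n,d)=(1+o(1))n(n-2d)$ whenever $n^{4/9+\eps}\le n-2d=o(\sqrt n)$. The codes are built from the circles of a finite affine plane and from power residue symbols.
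\end{abstract}

\section{Introduction}

A finite set of unit vectors in $\R^n$ is a {\bf spherical $s$-code} if the inner product of any two distinct members is at most $s$. We write $M(n,s)$ for the maximum cardinality of such a code. Rankin~\cite{rankin} determined $M(n,s)$ for $s\le0$; in particular $M(n,0)=2n$. The next problem is to find the growth of $M(n,s)$ when $s$ is positive and tends to zero with $n$. Table~\ref{tb:ranges} shows the situation for $s$ up to $n^{-1/2}$. The earlier results are reviewed in Appendix~\ref{sec:review}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
range of $s$ & $M(n,s)$ & reference\\ \hline
$s=0$ & $2n$ & \cite{rankin}\\
$0\le s\ll n^{-2/3}$ & $(2+o(1))n$ & \cite{balla}\\
$s\sim n^{-2/3}$, special $(n,s)$ & $(1+o(1))n^{4/3}$ & \cite{sidelnikov,cgs,levenshtein}\\
$n^{-2/3}\ll s\ll n^{-1/2}$ & $(1+o(1))n^2s$ & Theorem~\ref{thm:spherical}\\
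$s=n^{-1/2}$, $n=4^a$ & $\Theta(n^2)$ & \cite{kerdock,levenshtein}
\end{tabular}
\caption{Spherical codes with small inner products. Here $f\ll g$ means $f/g\to0$.}
\label{tb:ranges}
\end{table}

There is a parallel problem for binary codes. Let $A(n,d)$ be the maximum cardinality of a binary code of length $n$ and minimum distance at least $d$. We regard the words as vectors in $\{\pm1\}^n$. Two words at distance $d$ have inner product $n-2d$, so
\begin{equation}\label{eq:binary_spherical}
A(n,d)\le M\Big(n,\frac{n-2d}{n}\Big).
\end{equation}
The case $n\le2d$ is the {\bf Plotkin range}. The behavior of $A(n,d)$ just outside this range has been studied since the work of McEliece, Sidel'nikov and Tiet\"av\"ainen~\cite{ms,sidelnikov,tietavainen}; see also \cite{kl,pmp}.

The linear programming method~\cite{dgs} gives the following upper bound, which is a slightly weakened form of Levenshtein's bound of degree three.

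\begin{thm}[Levenshtein~\cite{levenshtein}]\label{thm:lp}
Let $n\ge2$ and $0<s<n^{-1/2}$. Then
\[
M(n,s)\le\frac{(ns+1)^2}{s(1-ns^2)}.
\]
\end{thm}

The right hand side is $(1+o(1))n^2s$ when $n^{-1}\ll s\ll n^{-1/2}$. This is far from the truth for $s\ll n^{-2/3}$, where Balla~\cite{balla} showed that the answer is linear in $n$. For $s\sim n^{-2/3}$ and special values of $n$, the bound is attained asymptotically by the codes of Sidel'nikov~\cite{sidelnikov} and by those of Cameron, Goethals and Seidel~\cite{cgs}.

Our purpose is to settle the range between $n^{-2/3}$ and $n^{-1/2}$. In the following statements, $s$ and $d$ are arbitrary functions of $n$, and $n\to\infty$.

\begin{thm}\label{thm:spherical}
Suppose $n^2s^3\to\infty$ and $ns^2\to0$. Then
\[
M(n,s)=(1+o(1))\,n^2s.
\]
\end{thm}

Nothing is lost by asking for a binary code, provided that we may choose its length. Let $B(n,s)$ be the maximum cardinality of a binary code of length {\em at most} $n$ and relative distance at least $(1-s)/2$.

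\begin{thm}\label{thm:binary}
Suppose $n^2s^3/\log n\to\infty$ and $ns^2\to0$. Then
\[
B(n,s)=(1+o(1))\,n^2s.
\]
\end{thm}

Prescribing the length is a more serious restriction, since appending even $o(n)$ coordinates may destroy the distance of such a code. We can meet this restriction in the upper part of the range.

\begin{thm}\label{thm:exact_length}
Fix $\eps>0$. Suppose $n^{4/9+\eps}\le n-2d=o(\sqrt n)$. Then
\[
A(n,d)=(1+o(1))\,n(n-2d).
\]
\end{thm}

We do not know whether the exponent $4/9$ in Theorem~\ref{thm:exact_length} can be replaced by $1/3$.

The new content of the three theorems is the lower bound. When $ns$ and $1/(ns^2)$ are both close to powers of $2$, it can be obtained from Kasami-type codes, as we explain in Appendix~\ref{sec:kasami}. That construction depends on an additive subgroup of a finite field, whose possible orders are sparse. We use a multiplicative subgroup instead. On its own this loses a factor $2$ in the inner product, and we recover the factor by adding a small number of coordinates indexed by the lines of an affine plane.

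Section~\ref{sec:upper} recalls the two-point and three-point upper bounds. Section~\ref{sec:construction} contains the construction, which depends on a prime power $q$ and a divisor $m$ of $q-1$. In Section~\ref{sec:parameters} we show that there are enough such pairs for which $m$ is also the order of a Hadamard matrix. The main theorems are proved in Section~\ref{sec:proofs}, and some open problems are collected in Section~\ref{sec:questions}.

Throughout, $\log$ is the natural logarithm, $\phi$ is Euler's function, and $f\sim g$ means $f/g\to1$. A {\bf Hadamard order} is an integer $m$ for which an $m\times m$ Hadamard matrix exists.

\section{Upper bounds}\label{sec:upper}

The arguments in this section are not new. We include them to keep the paper self-contained. Let $X\subseteq\R^n$ be a spherical $s$-code with $N=|X|$.

\subsection{Two-point bound}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
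Put $a=1/(ns)$ and $f(t)=(t-s)(t+a)^2$. Then
\[
f(t)=\Big(t^3-\frac{3t}{n+2}\Big)+(2a-s)\Big(t^2-\frac1n\Big)+\Big(a^2-2as+\frac3{n+2}\Big)t+\frac{1-ns^2}{n^2s}.
\]
The polynomials $t^3-3t/(n+2)$, $t^2-1/n$ and $t$ are positive multiples of Gegenbauer polynomials. Hence each has a nonnegative sum over the inner products of all ordered pairs in $X$; see \cite{dgs}. Their coefficients are nonnegative, because $a>s$ and
\[
a^2-2as\ge-s^2>-\frac1n\ge-\frac3{n+2}.
\]
Since $f\le0$ on $[-1,s]$, we get
\[
N^2\,\frac{1-ns^2}{n^2s}\le\sum_{x,x'\in X}f(x\cdot x')\le Nf(1)\le N(1+a)^2.\qedhere
\]
\end{proof}

\subsection{Three-point bound}

Below $n^{-2/3}$ a sum over triples gives much more. The following is a version of the bound of Balla~\cite{balla}. The use of the trace of a cube goes back to Rosenfeld~\cite{rosenfeld}.

\begin{prop}\label{prop:three_point}
Fix $\eps\in(0,1)$. If $0\le s\le(1-\eps)n^{-2/3}$, then $M(n,s)=O(n)$.
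\end{prop}
\begin{proof}
Choose an integer $C$ with $(C-1)^3>(1-\eps)^3C^3+C$, and suppose $N=Cn$. Let $G$ be the Gram matrix of $X$, let $J$ be the all-one matrix, and put $T=sJ-G+(1-s)I$. The entries of $T$ are nonnegative and its diagonal is zero, so $\tr T=0$ and $\tr T^3\ge0$.

Since $T\preceq sJ+I$, the largest eigenvalue of $T$ is at most $sN+1$, and the others are at most $1$. On $\ker G$ we have $T\succeq(1-s)I$. So at least $N-n$ eigenvalues are at least $1-s$, and at most $n$ eigenvalues are negative. The negative ones have sum at most $-(1-s)(N-n)$. By convexity,
\[
0\le\tr T^3\le(sN+1)^3+N-\frac{(1-s)^3(N-n)^3}{n^2}.
\]
Dividing by $n$ contradicts the choice of $C$ when $n$ is large.
\end{proof}

\section{Codes from circles}\label{sec:construction}

Let $q$ be an odd prime power, and write $q-1=mh$ with $m\ge2$. This section proves the following theorem.

\begin{thm}\label{thm:construction}
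There are $mq^2(q-1)$ vectors in $\R^{mq^2+q}$, each of squared norm $m(q^2-q-1)+q$, such that the inner product of any two of them is at most $q$. If $m$ is a Hadamard order, the vectors can be chosen with entries in $\{0,\pm1\}$ and with exactly $m(q+1)$ zeros each.
\end{thm}

{\bf Part 1. Circles.} We regard $K=\F_{q^2}$ as an affine plane over $\F_q$. The norm $\Nm(y)=y^{q+1}$ is an anisotropic quadratic form on this plane, and it takes each value in $\F_q^*$ exactly $q+1$ times. For $c\in K$ and $r\in\F_q^*$, the {\bf circle}
\[
\{y\in K:\Nm(y-c)=r\}
\]
therefore has $q+1$ points. It meets every line in at most two points.

Let $H$ be the subgroup of $\F_q^*$ of order $h$, and fix a set $R$ of representatives of its $m$ cosets. The codewords are indexed by the family
\[
\mathcal F=\{f(y)=a(\Nm(y-c)-r):\ a\in R,\ c\in K,\ r\in\F_q^*\},
\]
which has $mq^2(q-1)$ members. We denote the zero set of $f\in\mathcal F$, a circle, by $C_f$.

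\begin{lemma}\label{lem:zeros}
Let $f,f'\in\mathcal F$ be distinct and let $\lambda\in H$. Then $f-\lambda f'$ has at most $q+1$ zeros in $K$.
\end{lemma}
\begin{proof}
Write $f-\lambda f'=b\Nm(y)+L(y)+e$, where $L$ is $\F_q$-linear. If $b\ne0$, completing the square gives $b(\Nm(y-c_0)-r_0)$, which has $1$ or $q+1$ zeros. If $b=0$, the function is affine, so it has at most $q$ zeros unless $L=0$ and $e=0$. In that last case, comparing coefficients gives $a=\lambda a'$, $c=c'$ and $r=r'$. Since $a,a'\in R$, this means $f=f'$.
\end{proof}

{\bf Part 2. Power residues.} Choose vectors $w_\xi\in\R^{m-1}$, indexed by $\xi\in\F_q^*/H$, which form a regular simplex normalized by
\[
w_\xi\cdot w_{\xi'}=\begin{cases}m-1&\text{if }\xi=\xi',\\-1&\text{otherwise.}\end{cases}
\]
If $m$ is a Hadamard order, we take a Hadamard matrix whose first column is all ones, delete that column, and use the rows. For $f\in\mathcal F$, let $u_f\in\R^{(m-1)q^2}$ consist of one block for each $y\in K$, namely
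\[
u_f(y)=\begin{cases}w_{f(y)H}&\text{if }f(y)\ne0,\\0&\text{if }f(y)=0.\end{cases}
\]
Then $u_f\cdot u_f=(m-1)(q^2-q-1)$.

\begin{lemma}\label{lem:u}
Let $f,f'\in\mathcal F$ be distinct, and put $z=|C_f\cap C_{f'}|$. Then
\[
u_f\cdot u_{f'}\le2q+1-qz.
\]
\end{lemma}
\begin{proof}
There are $q^2-2(q+1)+z$ points at which neither function vanishes. Let $E$ be the number of these points with $f(y)/f'(y)\in H$. For each $\lambda\in H$, the zeros of $f-\lambda f'$ are the $z$ points of $C_f\cap C_{f'}$ together with the points at which $f/f'=\lambda$. By Lemma~\ref{lem:zeros}, $E\le h(q+1-z)$. Hence
\begin{align*}
u_f\cdot u_{f'}&=mE-\big(q^2-2(q+1)+z\big)\\
&\le(q-1)(q+1-z)-q^2+2q+2-z=2q+1-qz.\qedhere
\end{align*}
\end{proof}

{\bf Part 3. Correction by lines.} The bound in Lemma~\ref{lem:u} is about $2q$ for disjoint circles and about $0$ for circles with two common points. We now cancel the dependence on $z$. The plane $K$ has $q^2+q$ lines. Define $v_f\in\{0,\pm1\}^{q^2+q}$ by
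\[
v_f(\ell)=|C_f\cap\ell|-1\qquad\text{for each line }\ell.
\]

\begin{lemma}\label{lem:v}
Let $f,f'\in\mathcal F$, not necessarily distinct, and put $z=|C_f\cap C_{f'}|$. Then
\[
v_f\cdot v_{f'}=qz-q-1.
\]
\end{lemma}
\begin{proof}
Each point is on $q+1$ lines, and two distinct points are on exactly one line. Therefore
\[
\sum_\ell|C_f\cap\ell|=(q+1)^2,\qquad\sum_\ell|C_f\cap\ell|\,|C_{f'}\cap\ell|=(q+1)^2+qz.
\]
It follows that $v_f\cdot v_{f'}=(q+1)^2+qz-2(q+1)^2+q^2+q=qz-q-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Put $x_f=(u_f,v_f)$. It has $(m-1)q^2+q^2+q=mq^2+q$ coordinates. By Lemma~\ref{lem:v} with $z=q+1$,
\[
x_f\cdot x_f=(m-1)(q^2-q-1)+q^2-1=m(q^2-q-1)+q.
\]
For $f\ne f'$, adding Lemmas~\ref{lem:u} and~\ref{lem:v} gives $x_f\cdot x_{f'}\le q$. In particular the vectors are distinct. If $m$ is a Hadamard order, all entries are $0$ or $\pm1$. The number of zeros is then the length minus the squared norm, which is $m(q+1)$.
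\end{proof}

\begin{eg}
For $q=13$ and $m=4$ we obtain $8112$ vectors in $\{0,\pm1\}^{689}$, each with $633$ nonzero entries, whose pairwise inner products are at most $13$.
\end{eg}

\begin{rmk}
The correction uses about a fraction $1/m$ of the coordinates, and it lowers the bound on the inner products from $2q+1$ to $q$. Without it, the argument would give only half of the bound in Theorem~\ref{thm:lp}.
\end{rmk}

{\bf Part 4. Filling the zeros.} To obtain binary codes we use a standard random rounding.

\begin{lemma}\label{lem:rounding}
Suppose $N\ge2$ vectors in $\{0,\pm1\}^n$ have at most $w\ge1$ zeros each and pairwise inner products at most $\theta$. Then the zeros can be replaced by signs so that the pairwise inner products are at most $\theta+\sqrt{8w\log N}$.
\end{lemma}
\begin{proof}
Replace all zeros by independent uniform signs. The inner product of a given pair changes by a sum of at most $2w$ independent uniform signs, one for each coordinate in which either vector was zero. By Hoeffding's inequality, this sum exceeds $\sqrt{8w\log N}$ with probability at most $N^{-2}$. There are fewer than $N^2$ pairs.
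\end{proof}

\section{Choice of the parameters}\label{sec:parameters}

We need $q$ and $m$ of any prescribed sizes, with $m$ a Hadamard order dividing $q-1$. We use three published results.

\begin{thm}[Paley~\cite{paley}; Craigen, Holzmann and Kharaghani~\cite{chk}, see also \cite{delauney}]\label{thm:hadamard}
\mbox{}
\begin{enumerate}
\item[(a)] Let $p$ be a prime. Then $p+1$ is a Hadamard order if $p\equiv3\pmod4$, and $2(p+1)$ is a Hadamard order if $p\equiv1\pmod4$. A product of Hadamard orders is a Hadamard order.
\item[(b)] There is a constant $c$ such that $2^tu$ is a Hadamard order whenever $u$ is odd and $t\ge\frac25\log_2u+c$.
\end{enumerate}
\end{thm}

Since $\frac25(1-0.288)<0.288$, part (b) has the following consequence.
\begin{equation}\label{eq:hadamard}
\text{Every large $m$ divisible by a power of $2$ that is at least $m^{0.288}$ is a Hadamard order.}
\end{equation}

The other two results are variants of the Bombieri--Vinogradov theorem. As usual, $\pi(y;k,a)$ counts the primes $p\le y$ with $p\equiv a\pmod k$, and $\psi(y;k,a)$ is the corresponding sum of the von Mangoldt function.

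\begin{thm}[Elliott~\cite{elliott}]\label{thm:elliott}
For every $A>0$ there is $B$ such that
\[
\sum_{\substack{e\le y^{1/2}Q^{-1}(\log y)^{-B}\\ e\text{ odd}}}\ \max_{(a,Qe)=1}\ \max_{2\le z\le y}\Big|\pi(z;Qe,a)-\frac{\Li(z)}{\phi(Qe)}\Big|=O\Big(\frac{y}{\phi(Q)(\log y)^A}\Big),
\]
uniformly for the powers $Q$ of $2$ with $Q\le y^{1/3}\exp(-(\log\log y)^3)$.
\end{thm}

\begin{thm}[Huxley and Iwaniec~\cite{hi}; Perelli, Pintz and Salerno~\cite{pps}]\label{thm:short}
Fix $\kappa>0$ and $A>0$, and put $y=x^{3/4}$. Then
\[
\sum_{k\le x^{1/4-\kappa}}\ \max_{(a,k)=1}\ \max_{x/2<z\le x}\Big|\psi(z+y;k,a)-\psi(z;k,a)-\frac y{\phi(k)}\Big|=O\Big(\frac y{(\log x)^A}\Big).
\]
\end{thm}

We apply Theorem~\ref{thm:elliott} in the following form.

\begin{lemma}\label{lem:primes}
Fix $\delta\in(0,1)$ and let $y$ be large. Let $Q$ be a power of $2$ with $2\le Q\le y^{0.3}$. Let $\mathcal E$ be a set of odd integers $e\le y^{0.495}/Q$ with $\sum_{e\in\mathcal E}1/e\ge(\log y)^{-3}$. For each $e\in\mathcal E$ choose a reduced residue class modulo $Qe$. Then one of these classes contains a prime $p\in((1-\delta)y,y]$.
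\end{lemma}
\begin{proof}
Suppose not. For each $e\in\mathcal E$, comparing $z=y$ with $z=(1-\delta)y$ shows that the corresponding term in Theorem~\ref{thm:elliott} is at least
\[
\frac{\Li(y)-\Li((1-\delta)y)}{2\phi(Qe)}\ge\frac{\delta y}{2\phi(Q)\,e\log y}.
\]
Summing over $\mathcal E$ contradicts that theorem with $A=5$.
\end{proof}

\begin{prop}\label{prop:parameters}
Let $x$ and $L$ be real parameters with $L\to\infty$ and $x/L\to\infty$. Then there are an odd prime power $q\sim x$ and a Hadamard order $m\sim L$ such that $m$ divides $q-1$.
\end{prop}
\begin{proof}
Fix a small $\delta>0$. It suffices to achieve $q/x=1+O(\delta)$ and $m/L=1+O(\delta)$ when $L$ and $x/L$ are large, since we may then let $\delta$ tend to zero slowly. Let $Q$ be the power of $2$ with $L^{0.29}\le Q<2L^{0.29}$. By \eqref{eq:hadamard}, if $m$ is a multiple of $Q$ with $L/2\le m\le2L$, then both $m$ and $m/2$ are Hadamard orders. We distinguish four cases.

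\smallskip
{\em Case 1: $L\le x^{0.49}$.} Apply Lemma~\ref{lem:primes} with $y=x$, with $\mathcal E$ the set of odd integers in $[L/Q,(1+\delta)L/Q]$, and with the classes $1\bmod Qe$. As $L/Q\to\infty$, the sum of $1/e$ is bounded below by a positive constant. Take $q=p$ and $m=Qe$.

\smallskip
{\em Case 2: $x^{0.49}<L\le x^{0.51}$.} Put $y=\sqrt x$, so that $y^{0.98}<L\le y^{1.02}$ and $Q\le y^{0.3}$. Put
\[
U=y^{0.03},\qquad V=yU/L\in[y^{0.01},y^{0.05}].
\]
Let $\mathcal E$ consist of the products $e=rr'$ of distinct primes $r\in[U,(1+\delta)U]$ and $r'\in[V,(1+\delta)V]$. If $e$ has two such representations, fix one of them. By the prime number theorem, the sum of $1/e$ is at least a positive constant times $(\log y)^{-2}$. Also $Qe\le4y^{0.38}$. Lemma~\ref{lem:primes} gives a prime $p\in((1-\delta)y,y]$ with
\[
p\equiv1\pmod{Qr'},\qquad p\equiv-1\pmod r.
\]
Take $q=p^2$ and $m=r(p-1)/r'$. Then $m$ divides $(p+1)(p-1)$, it is a multiple of $Q$, and $m/L=1+O(\delta)$.

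\smallskip
{\em Case 3: $x^{0.51}<L\le x^{0.74}$.} Put $y=\sqrt x$ and $L_1=L/y$, so that $y^{0.02}<L_1\le y^{0.48}$. Case~1, applied to the pair $(y,L_1)$, gives a prime $p=(1+O(\delta))y$ and a divisor $m_1=(1+O(\delta))L_1$ of $p-1$. Moreover $4$ divides $m_1$, and $m_1/2$ is a Hadamard order. Take $q=p^2$ and
\[
m=(p+1)m_1=2(p+1)\cdot\frac{m_1}2.
\]
This divides $q-1$, and it is a Hadamard order by Theorem~\ref{thm:hadamard}(a).

\smallskip
{\em Case 4: $L>x^{0.74}$.} Apply Lemma~\ref{lem:primes} with $y=x$, with $\mathcal E$ the set of odd integers in $[x/L,(1+\delta)x/L]$, and with the classes $1\bmod Qe$. The hypotheses hold because $x/L\to\infty$, $Q\le2x^{0.29}$, and
\[
Qe\le4xL^{-0.71}\le4x^{0.475}.
\]
Take $q=p$ and $m=(p-1)/e$. Then $m$ is a multiple of $Q$, and $m/L=1+O(\delta)$.
\end{proof}

\section{Asymptotic formulas}\label{sec:proofs}

In all three theorems the upper bound follows from Theorem~\ref{thm:lp}, using \eqref{eq:binary_spherical} and $B(n,s)\le M(n,s)$. Only the lower bounds remain.

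\subsection{Proof of Theorems~\ref{thm:spherical} and~\ref{thm:binary}}

\begin{proof}[Proof of Theorem~\ref{thm:spherical}]
Fix $\delta>0$ and put
\[
x=(1+\delta)^{-3}\,ns,\qquad L=\frac{(1+\delta)^4}{ns^2}.
\]
Then $L\to\infty$ and $x/L=(1+\delta)^{-7}n^2s^3\to\infty$. Choose $q$ and $m$ by Proposition~\ref{prop:parameters}. We have
\begin{equation}\label{eq:sizes}
mq^2+q\sim\frac n{(1+\delta)^2},\qquad\frac1{mq}\sim\frac s{1+\delta},\qquad mq^2(q-1)\sim\frac{n^2s}{(1+\delta)^5}.
\end{equation}
Normalize the vectors of Theorem~\ref{thm:construction}. Their pairwise inner products are at most
\[
\frac q{m(q^2-q-1)+q}\sim\frac1{mq}.
\]
By \eqref{eq:sizes}, for large $n$ they form a spherical $s$-code of dimension at most $n$. Hence
\[
\liminf_{n\to\infty}\frac{M(n,s)}{n^2s}\ge(1+\delta)^{-5}.
\]
Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Use the same $q$ and $m$. Since $m$ is a Hadamard order, we may apply Lemma~\ref{lem:rounding} with $w=m(q+1)$ and $N=mq^2(q-1)<q^4$. The resulting sign vectors have pairwise inner products at most
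\[
q+\sqrt{32\,m(q+1)\log q}.
\]
The hypothesis $n^2s^3/\log n\to\infty$ gives $m\log q=o(q)$, so this bound is $(1+o(1))q$. Dividing by the length $mq^2+q$ gives $(1+o(1))/(mq)$, which is less than $s$ for large $n$ by \eqref{eq:sizes}. In particular the words are distinct. We conclude as before.
\end{proof}

Together with Proposition~\ref{prop:three_point}, the theorems give the order of magnitude of $M(n,s)$ on both sides of $n^{-2/3}$.

\begin{cor}\label{cor:order}
Fix $\eps\in(0,1)$. For large $n$,
\[
M(n,s)=\begin{cases}\Theta(n)&\text{if }0\le s\le(1-\eps)n^{-2/3},\\
\Theta(n^2s)&\text{if }(1+\eps)n^{-2/3}\le s\le(1-\eps)n^{-1/2},\end{cases}
\]
where the implied constants depend only on $\eps$.
\end{cor}
\begin{proof}
The first case follows from Proposition~\ref{prop:three_point} and $M(n,0)=2n$. In the second case the upper bound is Theorem~\ref{thm:lp}.

Theorem~\ref{thm:spherical} holds along every admissible sequence of pairs $(n,s)$. So there is a constant $C$ such that $M(n,s)\ge n^2s/2$ whenever $Cn^{-2/3}\le s\le C^{-1}n^{-1/2}$. Larger values of $s$ are covered by monotonicity. If $(1+\eps)n^{-2/3}\le s<Cn^{-2/3}$, use Theorem~\ref{thm:construction} with a prime $q\sim(1-\eps/4)n^{1/3}$ and $m=q-1$. This gives $\Theta(n^{4/3})$ unit vectors in dimension at most $n$. Their inner products are at most $(1+o(1))q^{-2}$, which is less than $s$.
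\end{proof}

\begin{rmk}
The formula of Theorem~\ref{thm:spherical} cannot be extended to $s=n^{-1/2}$ either. For $n=4^a$, the Kerdock code~\cite{kerdock} has $n^2$ words with this inner product, whereas $n^2s=n^{3/2}$.
\end{rmk}

Theorem~\ref{thm:binary} can also be read as a statement about shortest codes.

\begin{cor}
Let $N\to\infty$, and suppose $Ns^2/\log N\to\infty$ and $Ns^3\to0$. Then the shortest binary code with $N$ words and relative distance at least $(1-s)/2$ has length $(1+o(1))\sqrt{N/s}$.
\end{cor}
\begin{proof}
For fixed $\delta\in(0,1)$, both values $n=\lfloor(1\pm\delta)\sqrt{N/s}\rfloor$ satisfy the hypotheses of Theorem~\ref{thm:binary}. For these values $B(n,s)\sim(1\pm\delta)^2N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact_length}}

Write $\theta=n-2d$. We will append coordinates and fill them at random. This costs $o(\theta)$ in the inner products if the number of new coordinates is $o(\theta^2/\log n)$. So the length $mq^2+q$ must be very close to $n$, and $q$ must lie in a short interval.

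\begin{proof}[Proof of Theorem~\ref{thm:exact_length}]
Fix $\delta\in(0,1/2)$ and put $L=n/\theta^2$. By hypothesis $L\to\infty$, and there is $\kappa>0$, depending only on $\eps$, such that $L\le\theta^{1/4-2\kappa}$.

Let $\mathcal M$ be the set of integers $m\in[(1+\delta)L,(1+2\delta)L]$ for which $m-1$ is a prime congruent to $3$ modulo $4$. These are Hadamard orders by Theorem~\ref{thm:hadamard}(a). By the prime number theorem for progressions, $\sum_{m\in\mathcal M}1/m$ is at least a positive constant times $1/\log\theta$. For $m\in\mathcal M$, let $z_m$ be the positive root of $mz^2+z=n$. Uniformly in $m$,
\begin{equation}\label{eq:zm}
(1+o(1))\frac\theta{\sqrt{1+2\delta}}\le z_m\le\frac\theta{\sqrt{1+\delta}}.
\end{equation}

Put $y=\theta^{3/4}$. We claim that, for some $m\in\mathcal M$, the interval $(z_m-y,z_m]$ contains a prime power $q\equiv1\pmod m$. Otherwise, apply Theorem~\ref{thm:short} with $x=\theta$. We have $m\le\theta^{1/4-\kappa}$, and $z_m-y\in(\theta/2,\theta]$ by \eqref{eq:zm}. So each $m\in\mathcal M$ contributes at least $y/m$ to the sum in that theorem, which is impossible for $A=2$. This proves the claim. As $m$ is even, $q$ is odd.

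Take the vectors of Theorem~\ref{thm:construction} for these $q$ and $m$. Their length falls short of $n$ by
\[
\Delta=n-(mq^2+q),\qquad0\le\Delta\le(2mz_m+1)y=O(\theta^{2-2\kappa}).
\]
Append $\Delta$ zeros to each vector, and apply Lemma~\ref{lem:rounding} with $w=m(q+1)+\Delta=O(\theta^{2-2\kappa})$. We obtain sign vectors of length $n$ whose pairwise inner products are at most
\[
q+O\big(\theta^{1-\kappa}\sqrt{\log\theta}\,\big).
\]
By \eqref{eq:zm}, this is less than $\theta$ for large $n$. The vectors therefore form a binary code of minimum distance at least $d$. Its cardinality is
\[
mq^2(q-1)\sim nq\ge(1+o(1))\frac{n\theta}{\sqrt{1+2\delta}}.
\]
Let $\delta\to0$.
\end{proof}

\section{Further questions}\label{sec:questions}

For binary codes, our results do not cover the whole range of Theorem~\ref{thm:spherical}. The logarithm in Theorem~\ref{thm:binary} comes from Lemma~\ref{lem:rounding}. The exponent $4/9$ comes from the need to match the length.

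\begin{question}
Is $A(n,d)=(1+o(1))n(n-2d)$ for every choice of $d$ with $n^{1/3}\ll n-2d\ll n^{1/2}$?
\end{question}

At the lower end of the range, taking $h=(q-1)/m$ fixed in Theorem~\ref{thm:construction} shows that $M(n,s)\sim n^2s$ still holds when $n^2s^3$ tends to $h+\eta$, up to a relative error that tends to zero with $\eta>0$. This says nothing sharp about values between two integers.

\begin{question}
Determine the asymptotics of $M(n,cn^{-2/3})$ for fixed $c>1$. For fixed $c<1$, is it $(2+o(1))n$?
\end{question}

At the upper end, Corollary~\ref{cor:order} gives the order of magnitude but not the constant.

\begin{question}
For fixed $c\in(0,1)$, is the bound $M(n,cn^{-1/2})\le(1+o(1))\frac c{1-c^2}n^{3/2}$ of Theorem~\ref{thm:lp} asymptotically sharp?
\end{question}

\appendix
\section{Earlier work on codes with small inner products}\label{sec:review}

\subsection{Bounds and constructions}

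\begin{itemize}
\item Plotkin's bound determines $A(n,d)$ for $n\le2d$ when enough Hadamard matrices exist, by a theorem of Levenshtein; see \cite[Chapter 2]{ms}.
\item McEliece used linear programming to show that $A(n,d)=O(n(n-2d+2))$ for $0\le n-2d=o(\sqrt n)$; see \cite[Chapter 17]{ms}. Refinements are due to Tiet\"av\"ainen~\cite{tietavainen} and to Krasikov and Litsyn~\cite{kl}. Levenshtein's bounds~\cite{levenshtein} apply to both spherical and binary codes.
\item Sidel'nikov~\cite{sidelnikov} constructed binary codes with about $n^{4/3}$ words and $n-2d\sim n^{1/3}$. Tiet\"av\"ainen conjectured that $A(n,d)$ is linear in $n$ for $n-2d=o(n^{1/3})$, and Balla~\cite{balla} proved this.
\item Cameron, Goethals and Seidel~\cite{cgs} embedded the generalized quadrangles of order $(q,q^2)$ in the sphere. These codes have $(q+1)(q^3+1)$ points in dimension $q(q^2-q+1)$ with $s=q^{-2}$, and they are optimal. The circles of Section~\ref{sec:construction} belong to the same classical geometry, and for $m=q-1$ our parameters agree asymptotically with theirs.
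\item For codes with $n-2d$ of order $\sqrt n$, see Kerdock~\cite{kerdock}, and the bounds and constructions of Pang, Mahdavifar and Pradhan~\cite{pmp}.
\end{itemize}

\subsection{Kasami-type codes}\label{sec:kasami}

The following codes are, in substance, nonbinary Kasami codes~\cite{kasami,lk} concatenated with a simplex code. We do not know a reference that compares them with Theorem~\ref{thm:lp} for a growing alphabet, but we make no claim to the construction.

Let $q$ be a power of $2$, let $\chi$ be a nontrivial additive character of $\F_q$, and let $V\subseteq\F_q$ be an additive subgroup of order $m\ge2$. Let $V^\perp$ be its annihilator under $(v,c)\mapsto\chi(vc)$, and let $\Tr$ be the trace from $\F_{q^2}$ to $\F_q$. For $(a,b,c)\in\F_q\times\F_{q^2}\times\F_q/V^\perp$, consider the word
\[
(y,v)\longmapsto\chi\big(v(a\Nm(y)+\Tr(by)+c)\big),\qquad y\in\F_{q^2},\ v\in V\setminus\{0\}.
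\]
These $mq^3$ words form a linear code of length $(m-1)q^2$. If $a\ne0$, completing the square shows that the sum of the entries is
\[
-q\sum_{v\in V\setminus\{0\}}\chi\big(v(c+\Nm(b)/a)\big)\le q.
\]
For the other nonzero words the sum is $0$ or $-q^2$. So all inner products between distinct words are at most $q$, and the code attains Theorem~\ref{thm:lp} asymptotically when $m\to\infty$.

Here $q$ and $m$ are both powers of $2$. For spherical codes with general $(n,s)$, these codes therefore give the correct order of magnitude but not the constant. For binary codes, they give only the special lengths $(m-1)q^2$. The construction of Section~\ref{sec:construction} is what allows both parameters to vary freely.

\end{document}
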